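# Which features of the dependence graph of a binary graphical model can be inferred in high dimension?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ binary chains in mean-field interaction on an arbitrary weighted directed graph, with unknown signs, weights and baselines. We ask which features of the graph can be estimated consistently from $T$ time steps. To each multigraph $F$ we attach an explicit index $\rho(F)$. Unless $F$ is an oriented forest, its density in the graph can be estimated if and only if $T\gg N^{2-1/\rho(F)}$. More generally, consider any feature that is continuous for the convergence of dense weighted graphs. Either it is a function of forest densities, and can then be estimated in sublinear time, or it has a critical exponent in $[1,2]$, which we identify. For the edge density, the critical time is $N$ if all weights have the same magnitude and each component is excitatory or inhibitory. It is $N^{3/2}$ if each component has its own magnitude, and $N^2$ for general weights. The lower bounds rest on a comparison between the whole trajectory and a sparse random multigraph.

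## 1. Introduction

When the graph of conditional dependencies of a large interacting system is sparse, it can often be reconstructed from a short recording; see Linkerhägner et al. (2026) for a recent result. Dense graphs with mean-field interactions are different. One edge changes the transition probabilities by $O(1/N)$, so it takes of the order of $N^2$ observations to see it. From shorter recordings one can only hope to learn aggregate features.

Delattre and Fournier (2016) showed that one such feature, the parameter $p$ of an Erdős–Rényi graph, can be estimated for Hawkes processes. Liu (2020) and Liu, Xu and Zhang (2026) treated partial observation. Chevallier, Löcherbach and Ost (2024) introduced a system of excitatory and inhibitory binary chains and estimated $p$ consistently when $T\gg N^{1/2}$, the fraction of excitatory chains being known. Chevallier and Ost (2024) recovered the two populations when $T\gg N$, up to logarithms. All these works assume an Erdős–Rényi graph, a common baseline and a common weight magnitude.

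We keep the dynamics of Chevallier, Löcherbach and Ost and remove these three assumptions. Write $S_{i,t}=1$ if component $i$ sends a signal at time $t$, and $S_{i,t}=-1$ otherwise. Given the past, the components are updated independently, with

$$
\mathbb E[S_{i,t}\mid S_{t-1}]=h_i+\frac1N\sum_{j=1}^N\theta_{ij}S_{j,t-1}. \tag{1.1}
$$

Their model is the case $\theta_{ij}=(1-\lambda)s_jg_{ij}$ and $h_i=2\mu-1+N^{-1}\sum_j|\theta_{ij}|$, where $s_j=\pm1$ and the $g_{ij}$ are i.i.d. Bernoulli variables. Here $h$ and $\theta$ are arbitrary, subject only to uniform bounds.

**Problem formulation.** Chevallier, Löcherbach and Ost motivate their work by a question from neuroscience: which features of the interaction graph can be inferred from the recorded activity? Cortical networks have widely dispersed weights and over-represented motifs (Song et al., 2005), so the question concerns general weighted graphs. We ask it in the following form. Given a horizon $T=T_N$, which functions of $\theta$ can be estimated consistently from $S_1,\dots,S_T$?

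We answer this for all features that are continuous in the sense of dense graph limits, on all polynomial time scales from $N^{1-o(1)}$ to $N^2$. The graph becomes visible in infinitely many stages, and each stage is described by an explicit family of motifs.

Relations between motifs and correlations are known in theoretical neuroscience (Hu et al., 2013). Chang, Kolaczyk and Yao (2022) estimate subgraph densities from adjacency matrices observed with errors. Sample sizes that depend on the order of a moment appear, for independent observations, in Kong and Valiant (2017, 2018); see also Fan et al. (2026) on the moments of regression coefficients. To our knowledge, the classification below is new even for a matrix observed in independent Gaussian noise.

Our proofs use several earlier ideas. We remove the effect of an unknown covariance by polynomial approximation, as in Kong and Valiant (2018). The lower bounds use priors with matching moments, as in Lepski, Nemirovski and Spokoiny (1999). The multigraph comparison builds on information percolation (Polyanskiy and Wu, 2020; Abbe and Boix-Adserà, 2020), where a noisy channel is compared with an erasure channel. An erasure channel cannot separate moments of different orders, so we replace it by a channel that reveals the $l$-th power of its input with a probability geometric in $l$.

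Some questions remain open. We do not determine how far below $N^{1-o(1)}$ the functions of forest densities can be estimated. We study consistency rather than rates, and we do not treat sparse scalings or partial observation.

## 2. Model definition, notation and main results

**Model definition.** Fix $a\in(0,1)$. A network is a pair $(h,\theta)$ such that

$$
|\theta_{ij}|\le a,\qquad |h_i|+\frac1N\sum_j|\theta_{ij}|\le a\qquad\text{for all } i,j .
$$

For a suitable $a$, this includes the model of Chevallier, Löcherbach and Ost whenever $0<\mu<\lambda<1$. Put $A=\theta/N$. In the coordinatewise maximal coupling of two copies of (1.1), the largest probability of disagreement at a site is multiplied by at most $a$ at each step. Hence there is a unique stationary law, and

$$
d_{\rm TV}\big(\mathrm{Law}(S_t\mid S_0=s),\ \text{stationary law}\big)\le Na^t. \tag{2.1}
$$

We write $\mathbb P_{h,\theta}$ for the stationary law of $(S_1,\dots,S_T)$.

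**Notation.** The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, $\langle\cdot,\cdot\rangle$ the entrywise scalar product, and $\|\cdot\|_{L^q}$ the norm of a random variable. Note that $\|A\|\le a$. Constants $K,c>0$ never depend on $N,T,h,\theta$. We write $T\gg N^\alpha$ if $T/N^\alpha\to\infty$, and $T\ge N^{\alpha-o(1)}$ if $\liminf\log T/\log N\ge\alpha$.

A *motif* $F$ is a finite directed multigraph without loops or isolated vertices. If it has $v(F)$ vertices, its density is

$$
t(F,\theta)=N^{-v(F)}\sum_{\phi:V(F)\to[N]}\ \prod_{(x,y)\text{ arc of }F}\theta_{\phi(x)\phi(y)} .
$$

A *link* is an unordered pair $e$ of vertices joined by at least one arc. Its multiplicity $m_e$ counts the arcs in both directions. For a nonempty set $H$ of links, let $m(H)=\sum_{e\in H}m_e$, and let $v(H)$ be the number of vertices that $H$ covers. The *index* of $F$ is

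$$
\rho(F)=\max_H\ \min\Big\{\frac{m(H)}{v(H)},\ \min_{e\in H}m_e\Big\}. \tag{2.2}
$$

The following facts are immediate. The maximum is attained at a connected $H$. Deleting arcs does not increase $\rho$. Every link has $m_e\le2\rho(F)$. Finally, $\rho(F)<1$ exactly when $F$ is an *oriented forest*, meaning that its links have multiplicity one and form no cycle.

A *class* $\mathcal C$ is a sequence of nonempty closed sets $\mathcal C_N\subset[-a,a]^{N\times N}$ that is stable under sampling. This means that if $\theta\in\mathcal C_n$ and $u:[N]\to[n]$, then $(\theta_{u(i)u(j)}\mathbf 1_{i\ne j})\in\mathcal C_N$. A class encodes prior knowledge, such as sign constraints. The *full class* is $[-a,a]^{N\times N}$.

Let $\mathcal X$ be the closure, in the product topology, of the set of vectors $(t(F,\theta))_F$ with $\theta\in\bigcup_N\mathcal C_N$. It is compact. A *feature* is a continuous function $f:\mathcal X\to\mathbb R$, and we write $f(\theta)$ for its value at $(t(F,\theta))_F$. This is the usual notion of continuity for dense weighted graphs (Lovász and Szegedy, 2010; Lovász, 2012). It covers the leading singular values of $\theta/N$, and averages of continuous functions of the weights, the row means or the column means.

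A feature is *determined* by a family of motifs if it takes equal values at any two points of $\mathcal X$ that agree on this family. It is *estimable* at horizon $T=T_N$ if there are estimators $\hat f_N$ such that, for every $\varepsilon>0$,

$$
\sup_{(h,\theta):\,\theta\in\mathcal C_N}\mathbb P_{h,\theta}\big(|\hat f_N-f(\theta)|>\varepsilon\big)\longrightarrow0 .
$$

**Main results.** We begin with motif densities.

**Theorem 2.1.** *Consider the full class. If $F$ is not an oriented forest, then $t(F,\cdot)$ is estimable if and only if*

$$
T\gg N^{2-1/\rho(F)}.
$$

*The density of an oriented forest is estimable whenever $T\ge N^{1-o(1)}$.*

| Statistic | Index | Critical time |
|---|---|---|
| Reciprocity $N^{-2}\sum\theta_{ij}\theta_{ji}$ | $1$ | $N$ |
| $k$-th moment of the weights, $k\ge2$ | $k/2$ | $N^{2-2/k}$ |
| $s$-th moment of the row means of $(\theta_{ij}^k)$, $k\ge2$ | $ks/(s+1)$ | $N^{2-(s+1)/(ks)}$ |
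| Density of a triangle or a larger tournament in $(\theta_{ij}^k)$ | $k$ | $N^{2-1/k}$ |

For a general feature $f$, let $\rho(f)$ be the smallest $r\in[1,\infty]$ such that $f$ is determined by the motifs of index at most $r$. We check in Section 4 that this minimum exists. We say that $f$ is *of limit type* if it is already determined by the motifs of index strictly less than $\rho(f)$.

**Theorem 2.2.** *Let $f$ be a feature on any class, and put $\alpha=2-1/\rho(f)$.*

1. *Suppose that $f$ is not of limit type. Then it is estimable if $T\gg N^\alpha$. Conversely, if it is estimable, then*
   - *$T\gg N^\alpha$ when $\rho(f)$ is not an integer;*
   - *$\liminf T/N^\alpha>0$ when $\rho(f)\in\{2,3,\dots\}$;*
   - *$\liminf T(\log N)^2/N>0$ when $\rho(f)=1$.*
2. *Suppose that $f$ is of limit type. Then it is estimable if $T\ge N^{\alpha-o(1)}$. When $\rho(f)>1$, this condition is also necessary.*

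*All the necessary conditions, here and in Theorem 2.1, hold even if $h$ is known to be zero.*

In particular, let $T=\lfloor N^{2-1/r}\rfloor$ with $r>1$ not an integer. Then a feature is estimable if and only if it is determined by the motifs of index less than $r$. At $T=\lfloor N/(\log N)^3\rfloor$, it is estimable if and only if it is determined by oriented forests. For undirected graphons, equality of all forest densities is the relation known as fractional isomorphism (Grebík and Rocha, 2022).

We now return to the edge density $p(\theta)=N^{-2}\#\{(i,j):\theta_{ij}\ne0\}$. Fix $0<b<a$ and suppose that nonzero weights have modulus at least $b$. Then $p$ is a feature, by the Weierstrass theorem. Below, $g$ is an arbitrary matrix of zeros and ones, and only $a$ and $b$ are known.

**Corollary 2.3.** *The edge density is estimable:*

- *(a) on the class $\theta_{ij}=ws_jg_{ij}$, with $w\in[b,a]$ and $s_j=\pm1$, if and only if $T\gg N$;*
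- *(b) on the class $\theta_{ij}=w_jg_{ij}$, with $|w_j|\in[b,a]$, if and only if $T\ge N^{3/2-o(1)}$;*
- *(c) when the nonzero weights take at most $k$ values in $[b,a]$, if and only if $T\gg N^{2-1/k}$;*
- *(d) without further restriction, if and only if $T\ge N^{2-o(1)}$.*

Part (a) needs neither a random graph nor knowledge of the fraction of excitatory components. Its lower bound uses Erdős–Rényi graphs and $h=0$. In the parametrization of the introduction, this replaces $\mu$ by baselines $\mu_i$ with fluctuations of order $N^{-1/2}$. Such small heterogeneity already moves the required time from $N^{1/2}$ to $N$. By part (d), counting the edges with general weights takes almost as long as detecting a single one.

### 2.1. Heuristics for the index

This subsection is informal. The trajectory gives each $\theta_{ij}$ with a noise of variance $1/Q$, where $Q=T/N^2$. An unbiased estimator of a motif density then has variance of order $\sum_HN^{-v(H)}Q^{-m(H)}$. This explains the ratio $m(H)/v(H)$ in (2.2).

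If $NQ^m\to\infty$, however, the matrix $(\theta_{ij}^m)$ can be estimated in cut norm. Links of multiplicity $m$ can then be denoised and no longer contribute to the variance. This explains the second term in (2.2).

The quantity $N^{v(H)}Q^{m(H)}$ is also the order of the expected number of copies of $H$ in a random multigraph with arc intensity $Q$. We show that, for $T\ge N$, a motif absent from this multigraph carries no usable information.

**Organization of the rest of the paper.** Section 3 proves the comparison with a random multigraph. Section 4 states three key propositions and deduces the main results. The propositions, and the concentration estimates used throughout, are proved in the appendices.

## 3. Comparison with a random multigraph

### 3.1. Random environments

An *environment* is an infinite array with zero diagonal of the form

$$
\theta_{ij}=\Theta(U_i,U_j,U_{\{i,j\}})\in[-a,a],\qquad i\neq j,
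$$

where all the $U$'s are independent and uniform on $[0,1]$. Its *profile* $x$ is given by $x_F=\mathbb E\prod_{(i,j)\text{ arc of }F}\theta_{ij}$, the vertices of $F$ being labelled by distinct integers. Let $\theta^N$ be the restriction to $[N]^2$, and let $\mathbb P_x=\mathbb E\,\mathbb P_{0,\theta^N}$ be the annealed law of the sample.

**Lemma 3.1.** *For every environment, $t(F,\theta^N)\to x_F$ in probability. Every $x\in\mathcal X$ is the profile of an environment with $\theta^N\in\mathcal C_N$ almost surely.*

*Proof.* We have $\mathbb E\,t(F,\theta^N)=x_F+O(1/N)$. Applying this also to two disjoint copies of $F$ shows that the variance vanishes.

For the second claim, take matrices $\theta^{(n)}$ in the class whose densities converge to $x$. Sample i.i.d. uniform indices $u(1),u(2),\dots$ and form the array $(\theta^{(n)}_{u(i)u(j)}\mathbf 1_{i\ne j})$. Its profile is $(t(F,\theta^{(n)}))_F$. A weak limit point of these arrays has profile $x$, and its restrictions lie in the closed sets $\mathcal C_N$. It is jointly exchangeable, and its restrictions to disjoint vertex sets are independent. By the Aldous–Hoover theorem, any array with these two properties has the stated form (Kallenberg, 2005, Chapter 7). ∎

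Thresholding an estimator therefore gives the implication

$$
f\text{ is estimable and }f(x)\ne f(x')\quad\Longrightarrow\quad d_{\rm TV}(\mathbb P_x,\mathbb P_{x'})\to1. \tag{3.1}
$$

Let $\mathbb G(N,Q)$ be the directed multigraph on $[N]$ with $n_{ij}$ arcs $(i,j)$ for $i\ne j$, where the $n_{ij}$ are independent and $\mathbb P(n_{ij}\ge l)=Q^l$.

**Theorem 3.2.** *There is $K_0=K_0(a)$ with the following property. Let $x,x'$ be profiles of environments with entries in $[-b,b]$. Suppose that $T\le N^2$ and $Q:=K_0b^2(N+T)/N^2\le1/2$. Then*

$$
d_{\rm TV}(\mathbb P_x,\mathbb P_{x'})\le\mathbb P\big(\mathbb G(N,Q)\text{ contains a motif }F\text{ with }x_F\ne x'_F\big)^{1/2}+KN^{-1/2}.
$$

### 3.2. From the trajectory to a Gaussian matrix

**Lemma 3.3.** *Let $T\le N^2$ and $G=\theta+\tau Z$, where $Z$ has i.i.d. standard Gaussian entries and $\tau^{-2}=K_1(N+T)/N^2$. If $K_1=K_1(a)$ is large enough, a Markov kernel not depending on $\theta$ maps $G$ to a path whose law is within $KN^{-1/2}$ of $\mathbb P_{0,\theta}$ in total variation.*

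*Proof.* By (2.1), it suffices to simulate $T'=N+T$ steps from a uniform initial state.

*Step 1: a Gaussian form of the updates.* Put

$$
\psi(y)=\tfrac18\Big(\tfrac32e^{1/2}\sin y-\tfrac3{10}e^2\sin2y+\tfrac1{30}e^{9/2}\sin3y\Big).
$$

Then $|\psi|\le1$. For a standard Gaussian variable $\zeta$,

$$
\mathbb E\psi(8u+\zeta)=\tfrac18\Big(\tfrac32\sin8u-\tfrac3{10}\sin16u+\tfrac1{30}\sin24u\Big)=u+O(|u|^7).
$$

Let $\theta_i$ be the $i$-th row of $\theta$. Define a chain $\tilde S$ as follows. Set $v_t=8\tilde S_{t-1}/N$, draw independent variables $y_{i,t}\sim\mathcal N(\langle\theta_i,v_t\rangle,1)$, and then draw $\tilde S_{i,t}=\pm1$ with mean $\psi(y_{i,t})$.

Lemma A.1 gives $\mathbb E|(AS_t)_i|^7\le KN^{-7/2}$. Coupling step by step, the laws of $S$ and $\tilde S$ differ by at most $KNT'N^{-7/2}\le KN^{-1/2}$.

By Lemma A.1 and a union bound over $1/4$-nets of the unit spheres, the matrix with columns $S_0,\dots,S_{T'-1}$ has squared norm at most $K(N+T)$, except with probability $e^{-N}$. Hence, for large $K_1$, the chain $\tilde S$ satisfies

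$$
\sum_{t\le T'}v_tv_t^\top\prec\tau^{-2}I \tag{3.2}
$$

with probability at least $1-KN^{-1/2}$.

*Step 2: generating the $y_{i,t}$ from $G$.* Suppose that we hold $H\sim\mathcal N(\Gamma\theta_i,\Gamma)$ with $\Gamma$ known, and that $\Gamma'=\Gamma-vv^\top\succ0$. Let $H'\sim\mathcal N(\Gamma'\theta_i,\Gamma')$ and $y\sim\mathcal N(\langle\theta_i,v\rangle,1)$ be independent. Then $H'+yv$ has the law of $H$, and it is sufficient for $\theta_i$ by the factorization criterion. Thus $(H',y)$ can be generated from $H$ without knowing $\theta_i$.

Start from $\Gamma=\tau^{-2}I$ and $H=\tau^{-2}G_i$. Apply this splitting to all rows, with $v=v_1,v_2,\dots$ in turn. By induction, given all the variables $y$ and $\tilde S$ produced so far, the remaining vectors are independent with laws $\mathcal N(\Gamma\theta_i,\Gamma)$ for the current $\Gamma$. The procedure therefore simulates $\tilde S$ exactly unless (3.2) fails. ∎

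### 3.3. From the Gaussian matrix to the multigraph

For $\vartheta\in[-1,1]$, let $P_\vartheta=\mathcal N(\beta\vartheta,1)$. Let $\tilde P_\vartheta$ be the law of a pair $(n,\epsilon)$, where $\mathbb P(n=l)=\pi_l:=(1-Q)Q^l$ for $l\ge0$, and $\epsilon=\pm1$ has conditional mean $\vartheta^n$.

**Lemma 3.4.** *Let $Q=15\beta^2\le1/2$. There is an integral operator $\Lambda$, not depending on $\vartheta$, which for every $\vartheta$ is a mean-preserving contraction from $L^2(P_\vartheta)$ to $L^2(\tilde P_\vartheta)$.*

*Proof.* Let $H_l$ be the Hermite polynomials, normalized by $E_0H_l^2=l!$. Define

$$
c_l=\frac{\beta^l}{l!}E_0[\varphi H_l],\qquad\Lambda\varphi(n,\epsilon)=c_0+\mathbf 1_{n\ge1}\frac{c_n\epsilon}{\pi_n}.
$$

Fix $l\ge1$. Since $E_0H_l=0$, we may replace $\varphi$ by $\varphi-E_\vartheta\varphi$ in $c_l$. We use Cauchy–Schwarz twice, the hypercontractive bound $(E_0H_l^4)^{1/2}\le3^ll!$, and $E_0(dP_0/dP_\vartheta)^2\le e^{3\beta^2}\le4$. This gives

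$$
c_l^2\le\frac{\beta^{2l}}{l!^2}\,E_0\Big[H_l^2\frac{dP_0}{dP_\vartheta}\Big]\operatorname{Var}_\vartheta\varphi\le\frac{2(3\beta^2)^l}{l!}\operatorname{Var}_\vartheta\varphi .
$$

Consequently, under $\tilde P_\vartheta$,

$$
\operatorname{Var}\Lambda\varphi\le\sum_{l\ge1}\frac{c_l^2}{\pi_l}\le4(e^{1/5}-1)\operatorname{Var}_\vartheta\varphi\le\operatorname{Var}_\vartheta\varphi .
$$

The mean of $\Lambda\varphi$ is $\sum_lc_l\vartheta^l=E_\vartheta\varphi$. This follows from the generating function of the $H_l$ for bounded $\varphi$, and by density in general. ∎

*Proof of Theorem 3.2.* By Lemma 3.3, it suffices to compare the two laws of $G/\tau$, whose diagonal is pure noise. Take $\vartheta=\theta/b$, $\beta=b/\tau$ and $K_0=15K_1$.

Let $\varphi$ be a function of the off-diagonal entries of $G/\tau$ with $|\varphi|\le1$. Apply $\Lambda$ in every coordinate to obtain a function $\tilde\varphi$ of $(n_{ij},\epsilon_{ij})_{i\ne j}$. Tensor products of mean-preserving contractions are mean-preserving contractions. So for every $\theta$, and hence under either prior, $\tilde\varphi$ has the same mean as $\varphi$ and has second moment at most 1.

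Under both priors, the array $n$ is $\mathbb G(N,Q)$. Given $n$, the law of $\epsilon$ is determined by the numbers

$$
\mathbb E\Big[\prod_{(i,j)\in J}\epsilon_{ij}\,\Big|\,n\Big]=\mathbb E\prod_{(i,j)\in J}(\theta_{ij}/b)^{n_{ij}},
$$

where $J$ ranges over sets of ordered pairs. Up to a power of $b$, each is the profile of a motif contained in $n$. The two conditional laws thus coincide outside the event $\mathcal B$ in the statement. By Cauchy–Schwarz,

$$
|\mathbb E\varphi-\mathbb E'\varphi|\le\mathbb E|\tilde\varphi|\mathbf 1_{\mathcal B}+\mathbb E'|\tilde\varphi|\mathbf 1_{\mathcal B}\le2\,\mathbb P(\mathcal B)^{1/2}.
$$

The total variation distance is half the supremum of the left-hand side. ∎

## 4. Key steps and proof of the main results

The first step is the construction of estimators, given in Appendix B.

**Proposition 4.1.** *On the full class, $t(F,\cdot)$ is estimable if $\rho(F)\ge1$ and $T\gg N^{2-1/\rho(F)}$, or if $\rho(F)<1$ and $T\ge N^{1-o(1)}$.*

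The second step is proved in Appendices C and D. It holds along any subsequence of values of $N$.

**Proposition 4.2.** *Let $r\ge1$. Let $x,x'$ be profiles of environments with entries in $[-b,b]$, such that $x_F=x'_F$ whenever $\rho(F)<r$. Then $\limsup d_{\rm TV}(\mathbb P_x,\mathbb P_{x'})<1$ in each of the following cases:*

- *(i) $r$ is not an integer and $T=O(N^{2-1/r})$;*
- *(ii) $r$ is an integer and $b^2(N+T)\le N^{2-1/r}/(6K_0)$;*
- *(iii) $r=1$ and $T=o(N/\log^2N)$.*

The third step, proved in Appendix E, shows that the density of a motif of index at least one is not determined by the motifs of smaller index.

**Proposition 4.3.** *Let $\rho(F)\ge1$ and $0<b\le a$. There are two environments with entries in $[0,b]$ whose profiles differ at $F$ and agree at every $F'$ with $\rho(F')<\rho(F)$.*

*Proof of Theorem 2.1.* Sufficiency is Proposition 4.1. Suppose that $T=O(N^{2-1/\rho(F)})$ along a subsequence. Apply Proposition 4.3 with $b$ small enough, then case (i) or (ii) of Proposition 4.2. By (3.1), $t(F,\cdot)$ is not estimable. ∎

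*Proof of Theorem 2.2.* We first check that $\rho(f)$ is well defined. Suppose that $\rho(F)\in(l-1,l)$ for an integer $l$. Then $\rho(F)=m(H)/v(H)$ for a connected $H$ whose multiplicities are at least $l$. Thus $m(H)\ge l(v(H)-1)$, which gives $v(H)\le l/(l-\rho(F))$. Each interval $(l-1,l-\varepsilon)$ therefore contains finitely many indices. Indices do not accumulate from above, so the minimum defining $\rho(f)$ exists.

If $f$ is determined by a family of motifs, it factors continuously through the corresponding projection of the compact set $\mathcal X$. By the Stone–Weierstrass theorem, it is a uniform limit of polynomials in the densities of these motifs. Polynomials in estimable features are estimable, and so are uniform limits, by a diagonal argument. Proposition 4.1 now gives both sufficient conditions.

If $f$ is not of limit type, there are $x,x'\in\mathcal X$ that agree on the motifs of index less than $\rho(f)$ and satisfy $f(x)\ne f(x')$. Lemma 3.1, Proposition 4.2 and (3.1) give the three necessary conditions of part 1.

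For part 2, let $r\in(1,\rho(f))$ be a non-integer. Then $f$ is not determined by the motifs of index less than $r$, so the same argument shows that $T\gg N^{2-1/r}$ is necessary. Let $r\uparrow\rho(f)$. ∎

*Proof of Corollary 2.3.* The four sets of matrices are closed and stable under sampling.

*Sufficiency.* Put $c_j=N^{-1}\sum_i\theta_{ij}$ and $d_j=N^{-1}\sum_i\theta_{ij}^2$.

In case (a), $p\cdot N^{-1}\sum_jd_j=(N^{-1}\sum_j|c_j|)^2$ and $p\le b^{-2}N^{-1}\sum_jd_j$. The average of the $|c_j|$ is a uniform limit of linear combinations of star densities. The average of the $d_j$ is the density of a double arc. Hence $\rho(p)=1$.

In case (b), $p=N^{-1}\sum_jc_j^2/d_j$, with $0/0=0$. The function $c^2/d$ is continuous on the compact set $\{b|c|\le d\le1\}$. So $p$ is determined by stars with multiplicities at most 2, whose indices are less than 2.

In case (c), two measures on $[b,a]$ with at most $k$ atoms coincide if their moments of orders $1,\dots,2k$ agree, by the Vandermonde determinant. Hence $\rho(p)\le k$.

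Sufficiency in these three cases follows as in Theorem 2.2. That theorem also covers (d), since every feature is estimable when $T\ge N^{2-o(1)}$.

*Necessity.* Choose $w_1<\dots<w_{2k}$ in $[b,a]$. The numbers $\gamma_l=\prod_{j\ne l}(w_l-w_j)^{-1}$ alternate in sign. By the properties of divided differences, $\sum_l\gamma_lw_l^s=0$ for $0\le s\le2k-2$, while $\sum_l\gamma_l/w_l\ne0$. Normalize the positive and negative parts of $\sum_l\gamma_l\delta_{w_l}$. This gives probability measures $\nu,\nu'$ with $k$ atoms, equal moments up to order $2k-2$, and different means of $1/w$.

Take i.i.d. entries with law $(b/w)\nu(dw)$, completed by an atom at zero, and do the same with $\nu'$. The two edge densities differ, while the moments of the entries agree up to order $2k-1$. The event in Theorem 3.2 thus requires some $n_{ij}\ge2k$. Its complement has probability at least $(1-Q^{2k})^{N^2}$, which is bounded away from zero if $T=O(N^{2-1/k})$. This proves necessity in (c). Taking $k=1$ gives (a), and letting $k\to\infty$ gives (d).

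For (b), draw the column weights $w_j$ independently from $\nu$, and then draw $g_{ij}\sim\mathrm{Ber}(b/w_j)$. The profile $x_F$ is a power of $b$ times a product of moments of $\nu$, one for each vertex $j$. The order of this moment is at most $\sum_{e\ni j}(m_e-1)$.

Suppose that $\rho(F)<r$, where $1<r<2$. Then all $m_e\le3$, and the number $s$ of links at $j$ with $m_e\ge2$ satisfies $2s/(s+1)<r$. The orders are therefore at most $2r/(2-r)$. For large $k$, the profiles built from $\nu$ and $\nu'$ agree on all such $F$. Apply Proposition 4.2(i) and let $r\uparrow2$. ∎

## Appendix A: Concentration estimates

In this appendix the dimension is arbitrary, and the only property of $A$ that we use is $\|A\|\le a$. Put $Y_t=S_t-\mathbb ES_t$ and $\xi_t=Y_t-AY_{t-1}$. Given the past, the coordinates of $\xi_t$ are independent and centered, and each lies in an interval of length 2.

We use the following consequence of the Hoeffding and Hanson–Wright inequalities (Rudelson and Vershynin, 2013). If $\xi$ has independent centered coordinates bounded by 2, and $\|B\|_F\le c$, then for every vector $v$,

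$$
\log\mathbb E\exp\big(\xi^\top B\xi-\mathbb E\xi^\top B\xi+\langle v,\xi\rangle\big)\le K\big(\|B\|_F^2+\|v\|^2\big). \tag{A.1}
$$

**Lemma A.1.** *Suppose that the chain is stationary, or that $h=0$ and $S_0$ is uniform. For deterministic vectors $v_t$,*

$$
\mathbb E\exp\sum_t\langle v_t,Y_t\rangle\le\exp\Big(\frac{\sum_t\|v_t\|^2}{2(1-a)^2}\Big).
$$

*Moreover, $\mathbb E\exp\sum_{t=1}^n\|MY_t\|^2\le\exp(Kn\|M\|_F^2)$ whenever $\|M\|_F\le c$.*

*Proof.* We have $Y_t=\sum_{k\ge0}A^k\xi_{t-k}$. For the uniform start, we set $\xi_0=S_0$ and $\xi_t=0$ for $t<0$. The exponent is thus $\sum_s\langle w_s,\xi_s\rangle$, where $w_s=\sum_k(A^\top)^kv_{s+k}$. Since $\sum_s\|w_s\|^2\le(1-a)^{-2}\sum_t\|v_t\|^2$, Hoeffding's lemma gives the first bound.

For the second, let the $g_t$ be independent standard Gaussian vectors. The expectation equals $\mathbb E\exp(\sqrt2\sum_t\langle M^\top g_t,Y_t\rangle)$. By the first bound, this is at most $\mathbb E\exp(K\sum_t\|M^\top g_t\|^2)$, an explicit Gaussian integral. ∎

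**Lemma A.2.** *For the stationary chain, $s\in\{0,1\}$, $q\ge2$ and any matrix $B$,*

$$
\Big\|\sum_{t=1}^n\big(Y_{t+s}^\top BY_t-\mathbb EY_{t+s}^\top BY_t\big)\Big\|_{L^q}\le K\|B\|_F(\sqrt{qn}+q).
$$

*Proof.* First consider martingale differences of the form

$$
d_t=\xi_t^\top B\xi_t-\mathbb E[\xi_t^\top B\xi_t\mid S_{t-1}]+\langle v+MY_{t-1},\xi_t\rangle,
$$

and put $\beta=\|B\|_F+\|M\|_F+\|v\|$. If $\beta\le c$, then by (A.1) the process $\exp\sum_t(2d_t-K\beta^2-K\|MY_{t-1}\|^2)$ is a supermartingale. Cauchy–Schwarz and Lemma A.1 give $\mathbb E\exp\sum_{t\le n}d_t\le e^{Kn\beta^2}$. By homogeneity and Chernoff's bound, for every $\beta$,

$$
\Big\|\sum_{t\le n}d_t\Big\|_{L^q}\le K\beta(\sqrt{qn}+q). \tag{A.2}
$$

Let $P$ be the transition operator, let $\bar s=\mathbb ES_0$, and write $y$ for the centered state. Binary coordinates satisfy $y_i^2=1-\bar s_i^2-2\bar s_iy_i$. Hence, up to additive constants, $P$ maps $y^\top By+\langle v,y\rangle$ to a function of the same form, with coefficients

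$$
A^\top B^{\rm off}A\qquad\text{and}\qquad A^\top\big(v_i-2\bar s_iB_{ii}\big)_i .
$$

Here $B^{\rm off}$ is $B$ with its diagonal removed. For $g=y^\top By$, the coefficients $(B_k,v_k)$ of $P^kg$ therefore satisfy $\|B_k\|_F+\|v_k\|\le Ka^k\|B\|_F$. Now write

$$
g(S_t)-\mathbb Eg=\sum_{k\ge0}\big(P^kg(S_{t-k})-P^{k+1}g(S_{t-k-1})\big).
$$

The $k$-th term has the form $d_{t-k}$, with coefficients $B_k$, $v_k$ and $M=(B_k+B_k^\top)A$. Summing (A.2) over $k$ proves the case $s=0$.

The case $s=1$ follows from this and (A.2), since $Y_{t+1}^\top BY_t=\langle BY_t,\xi_{t+1}\rangle+Y_t^\top A^\top BY_t$. ∎

## Appendix B: Proof of Proposition 4.1

We may assume that $T\le N^2$. Fix a large integer $L$, and let $m(F)$ be the number of arcs of $F$. Constants may depend on $L$ and $F$.

Cut the sample into $4Lm(F)$ intervals of length $n+1$, and keep every other interval. We have $n\asymp T\ge N^{1-o(1)}$. By (2.1), we may treat the retained blocks as independent, at a cost $o(1)$ in total variation.

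**Step 1: removing indirect correlations.** Put $\Sigma=\operatorname{Cov}(S_0)$, $\delta=1-a^2$ and $\gamma=1-\delta^2$. We have

$$
\operatorname{Cov}(S_1,S_0)=A\Sigma,\qquad\Sigma=D+A\Sigma A^\top,
$$

where $D$ is diagonal with entries in $[\delta,1]$. Thus $\delta I\preceq\Sigma\preceq\delta^{-1}I$, and $J=I-\delta\Sigma$ has norm at most $\gamma$. Define

$$
\vartheta=N\delta A\Sigma\sum_{k<L}J^k=\theta-\theta J^L .
$$

The row vectors $z_k=\theta_iJ^k$ satisfy $\|z_k\|\le\sqrt N\gamma^k$ and $z_{k+1}=z_k(I-\delta D)-\delta z_kA\Sigma A^\top$. The rows of $A$ have norm at most $N^{-1/2}$, so $\|z_{k+1}\|_\infty\le\gamma\|z_k\|_\infty+\gamma^k$. Therefore

$$
\max_{i,j}|\vartheta_{ij}-\theta_{ij}|\le(L+1)\gamma^{L-1}. \tag{B.1}
$$

In particular, $|\vartheta_{ij}|\le1$ for large $L$.

**Step 2: unbiased copies of $\vartheta$.** From two blocks $S,S'$, form

$$
\hat\Sigma^{(s)}=\frac1{2n}\sum_{t=1}^n(S_{t+s}-S'_{t+s})(S_t-S'_t)^\top,\qquad s\in\{0,1\}.
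$$

Its mean is $A^s\Sigma$. Using different blocks for different factors, put

$$
\hat\vartheta=N\delta\,\hat\Sigma^{(1)}\sum_{k<L}\prod_{j=1}^k\big(I-\delta\hat\Sigma^{(0)}_j\big),
$$

so that $\mathbb E\hat\vartheta=\vartheta$. Let $U$ be any of the factors. Lemma A.2, applied to the $2N$-dimensional chain $(S,S')$, gives for $2\le q\le N$

$$
\|\langle B,U-\mathbb EU\rangle\|_{L^q}\le K(1+N/n)^{1/2}\sqrt{q/n}\,\|B\|_F .
$$

Take $q=N$ and two $1/4$-nets of the unit sphere of size $9^N$. It follows that the operator norm of $U$ is at most $K(1+N/n)$ in $L^N$.

For independent factors, we have the identity

$$
U_1\cdots U_k-\mathbb E[U_1\cdots U_k]=\sum_jU_1\cdots U_{j-1}(U_j-\mathbb EU_j)\,\mathbb E[U_{j+1}\cdots U_k]. \tag{B.2}
$$

Conditioning on the preceding factors in each term, we obtain

$$
\|\langle B,\hat\vartheta-\vartheta\rangle\|_{L^q}\le\sigma\sqrt q\,\|B\|_F\quad(2\le q\le N),\qquad\sigma=K(1+N/n)^L\frac N{\sqrt n}\ge1. \tag{B.3}
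$$

Write $\rho=\rho(F)$. Under either hypothesis of the proposition,

$$
\sigma^{2\rho}/N\to0. \tag{B.4}
$$

**Step 3: one matrix for each link.** Take an independent copy of $\hat\vartheta$ for each arc of $F$. Order the endpoints of each link $e$. Let $\hat M^e$ be the entrywise product of the copies attached to the arcs of $e$, transposing those whose arc has the opposite direction. These matrices are independent, and $M^e=\mathbb E\hat M^e$ has entries in $[-1,1]$. Put $E^e=\hat M^e-M^e$.

Define the cut norm by $\|M\|_\square=N^{-2}\max_{u,v\in\{\pm1\}^N}|u^\top Mv|$. We claim that

$$
\mathbb E\langle B,E^e\rangle^2\le K\sigma^{2m_e}\|B\|_F^2,\qquad\mathbb E\|E^e\|_\square\le K\sigma^{m_e}N^{-1/2}. \tag{B.5}
$$

Use (B.2) for entrywise products. Up to transposition, each term is the entrywise product of a copy of $\hat\vartheta-\vartheta$ with an independent matrix $C$ such that $\mathbb EC_{ij}^2\le K\sigma^{2m_e-2}$. Condition on $C$. The first bound follows from (B.3) with $q=2$. The second follows with $q=N$, because the expected maximum of $4^N$ variables is at most four times their largest $L^N$ norm.

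**Step 4: the estimator.** Call a link *light* if $m_e\le\rho$, and *heavy* otherwise. For a light link, let $\tilde M^e$ be a matrix with entries in $[-1,1]$ that is closest to $\hat M^e$ in cut norm. By (B.4) and (B.5), $\mathbb E\|\tilde M^e-M^e\|_\square\to0$. Set

$$
\hat t=N^{-v(F)}\sum_\phi\ \prod_{e\text{ light}}\tilde M^e_{\phi(e)}\prod_{e\text{ heavy}}\hat M^e_{\phi(e)} .
$$

Condition on the light links, and expand $\hat M^e=M^e+E^e$ on the heavy ones. Consider the term in which $E^e$ is chosen exactly on a nonempty set $H$. It is a linear form in the tensor $\bigotimes_{e\in H}E^e$, with at most $N^{v(H)}$ nonzero coefficients, each bounded by $N^{-v(H)}$. By independence and (B.5), the covariance operator of this centered tensor has norm at most $K\sigma^{2m(H)}$.

All links of $H$ have $m_e>\rho$, so (2.2) forces $m(H)\le\rho\,v(H)$. The second moment of the term is therefore at most

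$$
K\sigma^{2m(H)}N^{-v(H)}\le K(\sigma^{2\rho}/N)^{v(H)}\to0 .
$$

In the remaining term, all factors are bounded by 1. Replace the matrices $\tilde M^e$ by $M^e$ one at a time. Fix $\phi$ outside the link $e=\{x,y\}$. The product of the other factors is then a function of $\phi(x)$ times a function of $\phi(y)$, both bounded by 1. Each replacement thus costs at most $\|\tilde M^e-M^e\|_\square$.

It follows that $\hat t-t(F,\vartheta)\to0$ in probability, uniformly in $(h,\theta)$. By (B.1), letting $L\to\infty$ slowly enough completes the proof. ∎

## Appendix C: Proof of Proposition 4.2(i) and (ii)

By Theorem 3.2 and the monotonicity of $\rho$, it suffices to bound from below the probability that $\mathbb G(N,Q)$ contains no motif of index at least $r$.

Put $\kappa=2Q$ and $l=\lceil r\rceil$. The multiplicities of the pairs of vertices are independent, and $\mathbb P(m_e\ge k)\le(k+1)Q^k\le\kappa^k$. We have $\kappa\to0$. Moreover, $N\kappa^r$ is bounded in case (i), and is at most $1/3$ in case (ii).

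A motif of index at least $r$ contains a connected $H$ with all $m_e\ge l$ and $m(H)\ge r\,v(H)$. Its presence therefore implies one of the following increasing events:

- a given cycle has all its multiplicities at least $l$;
- a given tree on $v\ge2$ vertices has $m_e\ge m'_e$ on all its links, where the $m'_e\ge l$ are given integers with sum $s_v=\max\{l(v-1),\lceil rv\rceil\}$.

By Cayley's formula, there are at most $(\mathrm eN)^v$ trees on $v$ of the $N$ vertices. Since $s_v-l(v-1)\le l$, there are at most $v^l$ choices of $m'$. The probabilities of all these events thus sum to at most

$$
\Xi=\sum_{k\ge3}(N\kappa^l)^k+\sum_{v\ge2}v^l(\mathrm eN\kappa^r)^v\,\kappa^{((l-r)v-l)_+}.
$$

In case (ii), $\Xi$ is bounded because $\mathrm e/3<1$. In case (i), it is bounded for large $N$ because $l>r$ and $\kappa\to0$. Each event has probability at most $1/2$ for large $N$. By Harris's inequality, none of them occurs with probability at least $\mathrm e^{-2\Xi}$. ∎

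## Appendix D: Proof of Proposition 4.2(iii)

Here the multigraph of Theorem 3.2 may be supercritical. We instead show that both laws are close to a common reference law, by a truncated second moment.

**Step 1: the reference law.** We adapt the quotient construction of Grebík and Rocha (2022) to signed directed kernels. Let $W(U_1,U_2)=\mathbb E[\theta_{12}\mid U_1,U_2]$. For an oriented tree $F$ with root $o$, possibly reduced to its root, put

$$
\phi_F(u)=\mathbb E\Big[\prod_{(i,j)\text{ arc of }F}W(U_i,U_j)\,\Big|\,U_o=u\Big].
$$

The span $\mathcal A$ of these functions is an algebra, since trees can be glued at their roots. It is stable under the integral operator $W$ and its adjoint. Let $\Phi_i=(\phi_F(U_i))_F$, let $\nu$ be its law, and define $w$ by

$$
w(\Phi_1,\Phi_2)=\mathbb E[\theta_{12}\mid\Phi_1,\Phi_2].
$$

The moments of $\nu$ are tree densities. So are the integrals of $w$ against products of two monomials. Since polynomials are dense in $L^2(\nu)$, the pair $(\nu,w)$ is the same for $x$ and $x'$.

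Write $A=A^0+R$, where $A^0_{ij}=N^{-1}w(\Phi_i,\Phi_j)\mathbf 1_{i\ne j}$. For $\phi\in\mathcal A$, the variable $\mathbb E[\theta_{12}\phi(U_2)\mid U_1]$ is a function of $\Phi_1$. It therefore equals $\mathbb E[w(\Phi_1,\Phi_2)\phi(U_2)\mid U_1]$. By density, and by the same argument for the adjoint,

$$
\mathbb E[R_{ij}\mid U_i,\Phi_j]=\mathbb E[R_{ij}\mid\Phi_i,U_j]=0. \tag{D.1}
$$

From now on we condition on $\Phi_1,\dots,\Phi_N$, and all bounds are uniform in these variables. By (2.1), we may start from a uniform state and observe $T'=T+\lceil K\log N\rceil$ steps. Let $\mathbb P^0$ be the law of the chain with matrix $A^0$, and let $L_R$ be the likelihood ratio of the chain with matrix $A^0+R$. It suffices to show that $\mathbb E_RL_R\to1$ in $L^1(\mathbb P^0)$.

Put $\ell=K_2\sqrt{\log N/N}$. Let $\bar L_R$ be $L_R$ times the indicator that $\|A^0S_t\|_\infty\le\ell$ and $\|RS_t\|_\infty\le\ell$ for all $t<T'$. For large $K_2$, Lemma A.1 and a union bound give $\mathbb E^0\bar L_R\to1$ uniformly in $R$. It remains to prove, for an independent copy $R'$ of $R$, that

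$$
\mathbb E_{R,R'}\,\mathbb E^0[\bar L_R\bar L_{R'}]\le1+o(1). \tag{D.2}
$$

**Step 2: near orthogonality.** Let $\omega^2$ be the sum of $\|CC'\|_F^2$ over all $C,C'$ taken from two different sets among $\{A^0,A^{0\top}\}$, $\{R,R^\top\}$ and $\{R',R'^\top\}$. We claim that

$$
\mathbb E\,\mathrm e^{cN\omega^2}\le K,\qquad\mathbb E\,\mathrm e^{cN|\langle C,R\rangle|}\le K, \tag{D.3}
$$

where the second bound holds for any deterministic $C$ with entries $O(1/N)$.

In each product defining $\omega$, one factor is $R$, $R'$ or a transpose, and the other is independent of it. Consider, for instance, the entry $\sum_kR_{ik}C'_{kj}$. Given $U_i$ and $C'$, (D.1) shows that it is a sum of independent centered terms of size $O(N^{-2})$. It is thus sub-Gaussian at scale $N^{-3/2}$. Jensen's inequality over the $N^2$ entries and Hölder's inequality give the first bound.

For the second, the variables $d_j=\sum_{i<j}(C_{ij}R_{ij}+C_{ji}R_{ji})$ are martingale differences by (D.1). Conditioning on $U_j$ gives $\|d_j\|_{L^q}\le K\sqrt q\,N^{-3/2}$. The martingale inequality $\|\sum_jd_j\|_{L^q}^2\le(q-1)\sum_j\|d_j\|_{L^q}^2$ (Rio, 2009) then yields $\|\langle C,R\rangle\|_{L^q}\le Kq/N$ for all $q\ge2$. This proves (D.3).

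Write $O(\omega)$ for a matrix of Frobenius norm at most $K\omega$, and put $\tilde A=A+R'$. From

$$
A^\top A=A^{0\top}A^0+R^\top R+O(\omega),
$$

we get $\|R\|^2\le a^2+K\omega$. The same holds for $R'$. Next, $\tilde A^\top\tilde A=A^\top A+R'^\top R'+O(\omega)$, and

$$
\|A^\top A+R'^\top R'\|=\left\|\begin{pmatrix}AA^\top&AR'^\top\\R'A^\top&R'R'^\top\end{pmatrix}\right\|\le a^2+K\omega .
$$

For a small constant $\omega_0$, the matrices $R'$ and $\tilde A$ therefore have norm at most $a_1=(1+a)/2$ whenever $\omega\le\omega_0$.

**Step 3: a Lyapunov function.** For a state $s$, put $z=A^0s$, $u=Rs$, $u'=R's$ and $y=\tilde As$. Let $\mathcal G$ be the set of states at which all coordinates of $z,u,u'$ have modulus at most $\ell$. Then $\mathbb E^0[\bar L_R\bar L_{R'}]=\mathbb E\,\mathcal L^{T'}1(S_0)$, where

$$
\mathcal L(s,s')=\mathbf 1_{\mathcal G}(s)\prod_i\frac12\Big(1+s'_iy_i+\frac{u_iu'_i}{1+s'_iz_i}\Big).
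$$

With $M=R^\top R'$, we have on $\mathcal G$

$$
\mathcal L1(s)=\prod_i\Big(1+\frac{u_iu_i'}{1-z_i^2}\Big)\le\exp(s^\top Ms+KN\ell^4)\le N^K. \tag{D.4}
$$

By (D.3), the event $\{\omega>\omega_0\}$ contributes at most $K\mathrm e^{-cN}N^{KT'}=o(1)$ to (D.2).

Suppose now that $\omega\le\omega_0$, and define

$$
B=\sum_{k\ge0}(\tilde A^\top)^kM\tilde A^k,\qquad V(s)=\exp(s^\top Bs).
$$

Then $\|B\|_F\le K\omega$ and $s^\top Bs=s^\top Ms+y^\top By$. We take $\omega_0$ small enough for (A.1) to apply to $B$.

On $\mathcal G$, the $i$-th factor of $\mathcal L$ is at most

$$
\frac{1+s'_iy_i}2\exp\big(u_iu'_i+v_is'_i+K\ell^4\big),\qquad v_i=-u_iu'_i(z_i+y_i)=O(\ell^3).
$$

Under the product law with mean $y$, write $s'=y+\xi$. We have the bounds

$$
|\langle v,y\rangle|+\|v\|^2\le KN\ell^4,\qquad\|(B+B^\top)y\|^2\le K\omega^2N\ell^2,
$$

$$
\mathbb E\,\xi^\top B\xi=\operatorname{tr}B-\sum_iB_{ii}y_i^2\le\operatorname{tr}B+K(\omega^2+N\ell^4).
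$$

Hence (A.1) gives $\mathcal LV\le\mathrm e^{\chi}V$, where

$$
\chi=|\operatorname{tr}B|+K\omega^2\log N+K(\log N)^2/N .
$$

By (D.4), $\mathcal L1\le\mathrm e^{\chi+K\omega\log N}V$. By (A.1), $\mathbb EV(S_0)\le\mathrm e^\chi$. Therefore

$$
\mathbb E^0[\bar L_R\bar L_{R'}]\le\exp\big((T'+1)\chi+K\omega\log N\big). \tag{D.5}
$$

**Step 4: the trace.** For $\|C\|<1$, let $\Sigma(C)=\sum_{k\ge0}C^k(C^\top)^k$, so that $\Sigma(C)=I+C\Sigma(C)C^\top$. We have $\operatorname{tr}B=\operatorname{tr}(M\Sigma(\tilde A))$.

Put $\Sigma_*=\Sigma(A)+\Sigma(R')-I$. Every product of $A$ or $A^\top$ with $R'$ or $R'^\top$ is $O(\omega)$. Hence $\tilde A\Sigma_*=A\Sigma(A)+R'\Sigma(R')+O(\omega)$, and then

$$
\tilde A\Sigma_*\tilde A^\top=\Sigma_*-I+O(\omega).
$$

Since $\|\tilde A\|\le a_1$, it follows that $\Sigma(\tilde A)=\Sigma_*+O(\omega)$. Consequently $|\operatorname{tr}B|\le\zeta/N+K\omega^2$, where

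$$
\zeta=N\big|\langle R(\Sigma(A)-I),R'\rangle\big|+N\big|\langle R'\Sigma(R'),R\rangle\big|\,\mathbf 1_{\|R'\|\le a_1}.
$$

The two coefficient matrices are $RA\Sigma(A)A^\top$ and $R'+R'R'\Sigma(R')R'^\top$. Their entries are $O(1/N)$, because the rows of $A$, $R$ and $R'$ have norm $O(N^{-1/2})$. Each is independent of the matrix with which it is paired. By (D.3), $\mathbb E\,\mathrm e^{c\zeta}\le K$.

Since $T'=o(N/\log^2N)$, the exponent in (D.5) is at most $\varepsilon_N(1+\zeta+N\omega^2)$ for a deterministic sequence $\varepsilon_N\to0$. The exponential moment bounds now give (D.2). ∎

## Appendix E: Proof of Proposition 4.3

The construction is a weighted version of the parity construction of Cai, Fürer and Immerman (1992); see Roberson (2022) for its effect on homomorphism counts.

Put $r=\rho(F)$. By (2.2), $F$ contains a set $H$ of links with all $m_e\ge r$ which is either a cycle, or a tree with $m(H)\ge r\,v(H)$.

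**Step 1: the environments.** Let $(\zeta,\zeta')$ be uniform on $[0,b]^2$. For $m\ge1$, let $g_m$ be the unique polynomial of degree at most $2r$ such that

$$
\mathbb E\big[g_m(\zeta,\zeta')\zeta^k\zeta'^{k'}\big]=\mathbf 1_{k+k'\ge m}\,\mathbb E\big[\zeta^k\zeta'^{k'}\big]\qquad\text{for }k+k'\le2r .
$$

It has mean zero, and it is symmetric by uniqueness.

Give the vertices $i$ independent labels as follows. First choose a type $\tau_i$ uniformly among the vertices of $H$. Then choose signs $z_{i,e}$, one for each link $e\in H$ containing $\tau_i$, uniformly subject to having product $1$.

Fix $\eta\in\{\pm1\}^H$ and a small $\varepsilon>0$. Given the labels, draw the pairs $(\theta_{ij},\theta_{ji})$ independently. If $\{\tau_i,\tau_j\}=e\in H$, the pair has density $1+\varepsilon\eta_ez_{i,e}z_{j,e}g_{m_e}$ with respect to the uniform law. Otherwise it is uniform. Let $x^\eta$ be the profile of this environment.

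**Step 2: their profiles.** Let $\rho(F')\le r$, so that the multiplicities of $F'$ are at most $2r$. Expanding the product over its links gives

$$
x^\eta_{F'}=\mu_{F'}\sum_{H',\,c}\varepsilon^{|H'|}\,w(H',c)\prod_{e'\in H'}\eta_{c(e')} .
$$

Here $\mu_{F'}>0$ is the profile for uniform entries. The sum runs over sets $H'$ of links of $F'$ and over colorings $c:H'\to H$ with $m_{c(e')}\le m_{e'}$. The weights are

$$
w(H',c)=\mathbb E\prod_{e'=\{i,j\}\in H'}\mathbf 1_{\{\tau_i,\tau_j\}=c(e')}\,z_{i,c(e')}z_{j,c(e')} .
$$

Given the types, the signs are uniform on a group, so any product of them has mean 0 or 1. Thus $w\ge0$. Moreover, $w$ factorizes over the connected components of $H'$.

Let $e_1,e_2$ be distinct links of $H$ with a common vertex $u$. Flip $z_{i,e_1}$ and $z_{i,e_2}$ at every vertex $i$ of type $u$. This preserves the law of the labels, and multiplies the integrand by $(-1)^{|c^{-1}(e_1)|+|c^{-1}(e_2)|}$. Since $H$ is connected, in a component of nonzero weight the numbers $|c^{-1}(e)|$, $e\in H$, all have the same parity.

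**Step 3: separation.** Let $x$ correspond to $\eta\equiv1$, and let $x'$ correspond to a vector $\eta$ with exactly one negative entry. Then $x_{F'}-x'_{F'}$ is a sum of nonnegative terms. For $F'=F$, the term in which $H'=H$ and $c$ is the identity is positive. Hence $x_F\ne x'_F$.

Conversely, suppose that $\rho(F')\le r$ and $x_{F'}\ne x'_{F'}$. Then some connected $(H',c)$ of positive weight uses the negative color an odd number of times. By Step 2, it uses every color. All its multiplicities are at least $r$.

If $H$ is a tree, then $v(H')\le|H'|+1$ gives

$$
m(H')-r\,v(H')\ge\sum_{e'\in H'}(m_{e'}-r)-r\ge\sum_{e\in H}(m_e-r)-r=m(H)-r\,v(H)\ge0 .
$$

If $H$ is a cycle, each single sign $z_{i,e}$ is centered given the types. A leaf of $H'$ would then force $w=0$, so $H'$ contains a cycle.

In both cases $\rho(F')\ge r$. The profiles therefore agree on all motifs of index less than $r$. ∎

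## References

- Abbe, E. and Boix-Adserà, E. (2020). An information-percolation bound for spin synchronization on general graphs. *Ann. Appl. Probab.* **30**. arXiv:1806.03227.
- Cai, J.-Y., Fürer, M. and Immerman, N. (1992). An optimal lower bound on the number of variables for graph identification. *Combinatorica* **12**.
- Chang, J., Kolaczyk, E. D. and Yao, Q. (2022). Estimation of subgraph densities in noisy networks. *J. Amer. Statist. Assoc.* **117**.
- Chevallier, J., Löcherbach, E. and Ost, G. (2024). Inferring the dependence graph density of binary graphical models in high dimension. arXiv:2406.07066.
- Chevallier, J. and Ost, G. (2024). Community detection for binary graphical models in high dimension. arXiv:2411.15627.
- Delattre, S. and Fournier, N. (2016). Statistical inference versus mean field limit for Hawkes processes. *Electron. J. Stat.* **10**.
- Fan, Z., Shen, Y., Wang, H. and Wu, Y. (2026). Empirical Bayes linear regression in high dimensions: Method of moments and sub-linear sample complexity. arXiv:2608.16771.
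- Grebík, J. and Rocha, I. (2022). Fractional isomorphism of graphons. *Combinatorica* **42**.
- Hu, Y., Trousdale, J., Josić, K. and Shea-Brown, E. (2013). Motif statistics and spike correlations in neuronal networks. *J. Stat. Mech.* arXiv:1206.3537.
- Kallenberg, O. (2005). *Probabilistic Symmetries and Invariance Principles.* Springer.
- Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. *Ann. Statist.* **45**.
- Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. arXiv:1805.01626.
- Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113**.
- Linkerhägner, J., Bortolasi, M., Baldassari, L., de Hoop, M. V. and Dokmanić, I. (2026). On minimal observation time for recovering latent Hawkes networks. arXiv:2605.08400.
- Liu, C. (2020). Statistical inference for a partially observed interacting system of Hawkes processes. *Stochastic Process. Appl.* **130**.
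- Liu, C., Xu, L. and Zhang, A. (2026). Central limit theorem for a partially observed interacting system of Hawkes processes I: subcritical case. arXiv:2601.01189.
- Lovász, L. (2012). *Large Networks and Graph Limits.* American Mathematical Society.
- Lovász, L. and Szegedy, B. (2010). Limits of compact decorated graphs. arXiv:1010.5155.
- Polyanskiy, Y. and Wu, Y. (2020). Application of the information-percolation method to reconstruction problems on graphs. *Math. Stat. Learn.* **2**. arXiv:1806.04195.
- Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* **22**.
- Roberson, D. E. (2022). Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321.
- Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18**.
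- Song, S., Sjöström, P. J., Reigl, M., Nelson, S. and Chklovskii, D. B. (2005). Highly nonrandom features of synaptic connectivity in local cortical circuits. *PLoS Biol.* **3**.
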